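\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fv}{{\mathfrak v}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The holomorphic equivalence problem]{The holomorphic equivalence problem for unbounded Reinhardt and circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

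\maketitle

\begin{abstract}
We solve the holomorphic equivalence problem for pseudoconvex Reinhardt domains in $\CC^n$: biholomorphic domains are equivalent under a monomial map, whether or not they are bounded or hyperbolic. We also show that biholomorphic circular domains containing the origin are linearly equivalent, assuming neither boundedness nor pseudoconvexity.
\end{abstract}

\section{Introduction}

A Reinhardt domain is a domain in $\CC^n$ invariant under the coordinatewise action of the torus $\TT^n$. Two such domains are \emph{algebraically equivalent} if one is mapped biholomorphically onto the other by
$$z\mapsto (c_1z^{A_1},\dots,c_nz^{A_n}),$$
where $c_j\neq 0$ and the $A_j$ are the rows of a matrix in $\GL_n(\ZZ)$. The \emph{holomorphic equivalence problem} asks whether biholomorphic Reinhardt domains are always algebraically equivalent.

The answer is positive for bounded domains containing the origin (Sunada \cite{Sun}), for all bounded domains (Shimizu \cite{Shi1}) and for Kobayashi hyperbolic domains (Kruzhilin \cite{Kru}). In these cases the automorphisms form a Lie group acting properly. This fails already for $\{|z_1z_2|<1\}$, which is preserved by $(z_1e^{h(z_1z_2)},z_2e^{-h(z_1z_2)})$ for every $h\in\OO(\DD)$. For non-hyperbolic domains in $\CC^2$ the problem was studied by Shimizu \cite{Shi2} and solved by Soldatkin \cite{Sol}. Shimizu and Kimura \cite{Shi-Kim} treated unbounded pseudoconvex domains meeting no coordinate hyperplane. To our knowledge the problem has remained open for general pseudoconvex domains when $n\geq3$.

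We solve it for all pseudoconvex Reinhardt domains in every dimension (see Theorem~\ref{th:rein}). It follows that all compact $n$-tori acting effectively on an $n$-dimensional Stein manifold are conjugate (see Corollary~\ref{cor:stein}). Our second result concerns circular and quasi-circular domains containing the origin. If two of them are biholomorphic, then they are equivalent under a polynomial automorphism of $\CC^n$, which is linear in the circular case (see Theorem~\ref{th:circ}). For bounded domains this goes back to \cite{Kau}, \cite{Kau-Upm} and \cite{BKU}; we assume neither boundedness nor pseudoconvexity. As a consequence, the equivalence problem is also solved for arbitrary Reinhardt domains that meet every coordinate hyperplane (see Corollary~\ref{cor:sun}).

\bigskip

The rescaling used for Theorem~\ref{th:circ} comes from Kosi\'nski's description of the automorphisms of the pentablock \cite{Kos}. There an automorphism is first made to induce a map of the base of a fibration. It is then conjugated by weighted dilations, and polynomial convexity keeps the conjugates inside the domain as the parameter tends to $0$. The homogeneous limit is rigid enough for Cartan's uniqueness theorem to conclude. Proposition~\ref{prop:resc} below carries out this limit with no convexity assumption. Lemma~\ref{lem:mean} resembles it, with a logarithmic mean over the whole torus in place of the limit. For Theorem~\ref{th:rein}, Cartan's theorem is not available on the domain, so we apply it on the local base of an invariant foliation. In this way we find finite-dimensional quotients of the space spanned by the complete vector fields, and in these quotients two torus actions can be made to commute.

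Several other ideas are borrowed. The foliation is the Liouville foliation of \cite{Shi2}. The grading of vector fields by a circle action is that of \cite{Kau-Upm}. Conjugacy of maximal tori is the basis of \cite{Sun}, and it is applied to finite jets in the algebraic counterpart of the problem (see \cite{Gub}). The logarithmic means are known as Ronkin functions, and Lemma~\ref{lem:orbit} is a form of the orbit theorem \cite{Sus}.

Section~2 collects the geometric facts that we need. Reinhardt domains are treated in Section~3 and quasi-circular domains in Section~4.

\bigskip

We write $\DD$ for the unit disc, $\TT$ for the unit circle and $\CC_*=\CC\setminus\{0\}$. Products, quotients, exponentials and logarithms of vectors are taken coordinatewise, $\langle x,y\rangle=\sum x_jy_j$, and $e_1,\dots,e_n$ is the standard basis. A vector field on a domain $M$ is a holomorphic map $\xi:M\to\CC^n$, and its flow is taken in real time. We put $F^*\xi=(F')^{-1}(\xi\circ F)$. Spaces of holomorphic maps carry the topology of locally uniform convergence.

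\section{Geometric properties of domains with circular symmetries}

\subsection{Vector fields and orbits}\label{sec:fields}
Let $M\subset\CC^n$ be a domain and $\Gamma$ a subgroup of $\Aut(M)$. A \emph{generator} of $\Gamma$ is a complete vector field whose flow lies in $\Gamma$. Let $\fg$ be the closed real linear span of all generators. The group $\Gamma$ permutes the generators, so it acts linearly on $\fg$. For a subspace $\fn\subset\fg$ put $\fn(z)=\{\xi(z):\xi\in\fn\}$. Elements of $\fg$ need not be complete, but they respect the orbits of $\Gamma$.

\begin{lemma}\label{lem:orbit}
Let $\gamma:[0,1]\to M$ be a $\mathcal C^1$ curve. Assume that near each $t_0\in[0,1]$ one has $\gamma'(t)=\xi_t(\gamma(t))$ for a continuous family $\xi_t\in\fg$. Then $\gamma$ lies in one orbit of $\Gamma$.
\end{lemma}

\begin{proof}
Let $q=\gamma(t_0)$. Choose generators $\eta_1,\dots,\eta_r$ whose values at $q$ form a real basis of $\fg(q)$. The map
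$$s\mapsto\exp(s_1\eta_1)\circ\dots\circ\exp(s_r\eta_r)(q)$$
embeds a neighborhood of $0\in\RR^r$ onto a manifold $\Sigma\subset\Gamma q$. Its partial derivatives are values of $\Gamma$-transforms of the $\eta_j$, so $T_y\Sigma\subset\fg(y)$ for $y\in\Sigma$. Since $\dim\fg(y)=r$ on $\Gamma q$, equality holds. Thus every element of $\fg$ is tangent to $\Sigma$. By uniqueness for ordinary differential equations, $\gamma(t)\in\Sigma$ for $t$ near $t_0$. So the orbit of $\gamma(t)$ is locally constant.
\end{proof}

\subsection{Conjugacy of tori}
In a connected Lie group, every compact subgroup lies in a maximal one, and the maximal compact subgroups are connected and conjugate (see \cite[Chapter~XV]{Hoc}). Hence its maximal compact tori are conjugate. Two compact tori in $\GL(V)$ generate a connected, not necessarily closed, Lie subgroup. This gives the following fact.

\begin{proposition}\label{prop:tori}
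Let a group act linearly on a finite-dimensional space $V$, and let $T_1,T_2$ be subgroups which are compact tori acting continuously. Then the subgroup generated by $T_1\cup T_2$ contains an element $g$ such that $T_1$ and $gT_2g^{-1}$ act on $V$ by commuting operators.
\end{proposition}

\begin{lemma}\label{lem:conj}
Let $\fn\subset\fg$ be a closed $\Gamma$-invariant subspace of finite codimension, and let $T_1,T_2\subset\Gamma$ be compact tori acting smoothly on $M$. Then there is $g\in\Gamma$ such that each of the tori $T_1$, $gT_2g^{-1}$ fixes the generators of the other modulo $\fn$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:tori} to $V=\fg/\fn$. Let $Z$ be a generator of $T_1$ and $Y$ a generator of $gT_2g^{-1}$. Differentiating the two actions, we see that the Lie brackets with $Z$ and $Y$ induce commuting operators $\ad Z$ and $\ad Y$ on $V$. In $V$ we therefore have
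$$(\ad Z)^2Y=-(\ad Z)(\ad Y)Z=-(\ad Y)(\ad Z)Z=0.$$
The operator $\ad Z$ is semisimple, since it generates a relatively compact group. Hence $[Z,Y]\in\fn$. As $Z$ and $Y$ were arbitrary and tori are connected, the lemma follows.
\end{proof}

\subsection{Actions on quasi-circular domains}\label{sec:act}
For positive integers $m=(m_1,\dots,m_n)$ put
$$\rho_\lambda(z)=\lambda.z=(\lambda^{m_1}z_1,\dots,\lambda^{m_n}z_n),\qquad Z(z)=i(m_1z_1,\dots,m_nz_n).$$
A domain is \emph{$m$-circular} if it is invariant under $\rho_\lambda$ for $\lambda\in\TT$. It is \emph{quasi-circular} if this holds for some $m$, and \emph{circular} if it holds for $m=(1,\dots,1)$.

We call a domain $D$ \emph{Runge} if polynomials are dense in $\OO(D)$; pseudoconvexity is not required. An $m$-circular domain containing $0$ is Runge. Indeed, the Fourier coefficients of $\lambda\mapsto f(\lambda.z)$ are polynomials in $z$ near $0$, hence on $D$, and their Fej\'er means converge to $f$.

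Let $\widehat D$ be the union of the polynomial hulls $\widehat K$ of all compact sets $K\subset D$.

\begin{lemma}\label{lem:hull}
Let $D$ be an $m$-circular Runge domain. Then $\widehat D$ is a domain invariant under $\rho_\lambda$ for all $\lambda\in\overline\DD$, and each of its compact subsets lies in some $\widehat K$. Every $f\in\OO(D)$ extends holomorphically to $\widehat D$. Every biholomorphism $D\to G$ onto a quasi-circular Runge domain extends to a biholomorphism $\widehat D\to\widehat G$.
\end{lemma}

\begin{proof}
If $B$ is a small closed ball about $0$, then $K+B\subset D$ and $\widehat K+B\subset\widehat{K+B}$. So $\widehat D$ is open and its compact subsets lie in hulls. We may enlarge $K$ to be invariant under the circle. Then $\rho_\lambda(\widehat K)\subset\widehat K$ for $\lambda\in\overline\DD$ by the maximum principle. In particular $\widehat D$ is connected and contains $0$.

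Polynomials converging to $f$ on $D$ converge uniformly on each $\widehat K$. So $f$ extends, with $\sup_{\widehat K}|f|=\sup_K|f|$. If $F:D\to G$ is biholomorphic, apply this to $P\circ F$ for polynomials $P$ to get $F(\widehat K)\subset\widehat{F(K)}$. The same holds for $F^{-1}$, and the two extensions are mutually inverse by the identity principle.
\end{proof}

Give the monomial $z^\alpha$ in the $j$-th component of a map the \emph{weight} $\langle m,\alpha\rangle-m_j$. A holomorphic map or vector field $\xi:\widehat D\to\CC^n$ has the expansion
$$\xi_\lambda(z):=\lambda^{-1}.\xi(\lambda.z)=\sum_{k\geq-\mu}\lambda^k\xi_{[k]}(z),\qquad 0<|\lambda|\leq1,$$
where $\mu=\max m_j$ and $\xi_{[k]}$ is the polynomial part of weight $k$. The series converges locally uniformly on $\widehat D$. Monomials of weight at most $0$ have degree at most $\mu$. A map of weight $0$ with invertible linear part is block triangular, so it is a polynomial automorphism of $\CC^n$.

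We apply Section~\ref{sec:fields} to
\begin{equation}\label{eq:gamma}
M=\widehat D,\qquad \Gamma=\{\varphi\in\Aut(\widehat D):\varphi(D)=D\}.
\end{equation}
The space $\fk=\fg\cap i\fg$ is closed, complex and $\Gamma$-invariant.

\begin{lemma}\label{lem:weights}
If $\xi\in\fg$, $k\geq1$ and $\xi_{[-k]}=0$, then $\xi_{[k]}\in\fk$. Moreover, $\dim\fg/\fk<\infty$.
\end{lemma}

\begin{proof}
For $\lambda\in\TT$ we have $\xi_\lambda=\rho_\lambda^*\xi\in\fg$. Hence, for every real $c$,
$$e^{ic}\xi_{[k]}+e^{-ic}\xi_{[-k]}=\frac1\pi\int_0^{2\pi}\cos(k\theta-c)\,\xi_{e^{i\theta}}\,d\theta\in\fg.$$
This proves the first assertion. It follows that $\sum_{k>\mu}\xi_{[k]}\in\fk$ for every $\xi\in\fg$. The remaining part of $\xi$ lies in a fixed finite-dimensional space.
\end{proof}

The first half of the next proof is the argument of \cite[Section~3, Step~4]{Kos}. The second half removes the need for polynomial convexity of the domains.

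\begin{proposition}\label{prop:resc}
Let $D,G$ be $m$-circular Runge domains and $F:D\to G$ a biholomorphism, extended to $\widehat D$. If $F$ has no terms of negative weight, then $F_{[0]}$ is a polynomial automorphism of $\CC^n$ and $F_{[0]}(D)=G$.
\end{proposition}

\begin{proof}
By assumption $F(0)=0$, and $F_\lambda$ extends holomorphically to $\lambda=0$ with $F_0=F_{[0]}$. The matrix $F'(0)$ is block triangular and its diagonal blocks form $F_0'(0)$. So $F_0$ is a polynomial automorphism. The inverse germs of $F_\lambda$ at $0$ depend holomorphically on $\lambda$ and equal $(F^{-1})_\lambda$ for $\lambda\ne0$. Hence $F^{-1}$ has no terms of negative weight either.

Fix $z\in\widehat D$. The compact set $\{F_\lambda(z):\lambda\in\TT\}$ lies in a hull $\widehat K\subset\widehat G$. By the maximum principle $F_\lambda(z)\in\widehat K$ for all $\lambda\in\overline\DD$. The same applies to $F^{-1}$. Thus $F_\lambda:\widehat D\to\widehat G$ is biholomorphic for every $\lambda\in\overline\DD$.

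Both $Z$ and $F^*Z$ are generators of the group \eqref{eq:gamma}, so $\eta:=F^*Z-Z\in\fg$. We have $\eta_\lambda=F_\lambda^*Z-Z$, which tends to $F_0^*Z-Z=0$ as $\lambda\to0$. Therefore $\eta$ has only terms of positive weight, and they all belong to $\fk$ by Lemma~\ref{lem:weights}. Differentiating the definition of $F_t$ gives $it\,\partial_tF_t=F_t'Z-Z\circ F_t$. Hence
$$(F_t')^{-1}\partial_tF_t=i\sum_{k\geq1}t^{k-1}\eta_{[k]}\in\fk,\qquad t\in[0,1].$$
For $y\in\widehat G$, the curve $t\mapsto F_t^{-1}(y)$ is an integral curve of the negative of this family. By Lemma~\ref{lem:orbit} it lies in one orbit of $\Gamma$. So $F_0^{-1}(y)\in D$ if and only if $F^{-1}(y)\in D$, that is, if and only if $y\in G$.
\end{proof}

\subsection{Geometry of pseudoconvex Reinhardt domains}\label{sec:rein}
Let $D$ be a pseudoconvex Reinhardt domain. Put
$$D_*=D\cap\CC_*^n,\qquad X=\{x\in\RR^n:e^x\in D\},\qquad I=\{j:D\cap\{z_j=0\}\neq\varnothing\}.$$
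It is classical (see \cite[Chapter~1]{Jar-Pfl}) that $X$ is convex and that, for $j\in I$, the domain $D$ is stable under multiplication of $z_j$ by any $\lambda\in\overline\DD$. Thus $D$ consists of the points obtained from points of $D_*$ by replacing some coordinates with indices in $I$ by zero. In particular $X$ and $I$ determine $D$.

Let $L=\{v\in\RR^n:X+\RR v=X\}$ and $L_\CC=L+iL$. Then $e^vD=D$ for $v\in L_\CC$. The convex set $X/L$ contains no line, so $L^\perp$ has a basis of vectors $\nu$ with $\sup_X\langle\nu,\cdot\rangle<\infty$. Any such $\nu$ has $\nu_j\geq0$ for $j\in I$.

Recall the Kobayashi--Royden pseudometric
$$\kappa_D(z;w)=\inf\{\alpha>0:\ f(0)=z,\ \alpha f'(0)=w\text{ for some }f\in\OO(\DD,D)\}.$$
It is upper semicontinuous and invariant under biholomorphisms.

\begin{lemma}\label{lem:kob}
For $z\in D_*$, $w\in\CC^n$ and $v,v'\in L_\CC$ we have
$$\kappa_D(e^vz;e^vz(w+v'))=\kappa_D(z;zw).$$
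Locally uniformly in $z\in D_*$, the number $\kappa_D(z;zw)$ is comparable to the distance from $w$ to $L_\CC$.
\end{lemma}

\begin{proof}
For the identity, replace a competing disc $f$ by $\lambda\mapsto e^{v+\lambda v'/\alpha}f(\lambda)$. The upper estimate follows from it.

For the lower estimate, take $\nu$ from the basis above and a disc $f$ with $f(0)=z$ in a fixed compact subset of $D_*$. The function
$$h=\sum_j\nu_j\log|f_j|-\sup_X\langle\nu,\cdot\rangle$$
is subharmonic and non-positive, and $h(0)\geq-C$. Suppose that $\nu_j\ne0$ and $f_j(a)=0$. Then $j\in I$ and $\nu_j>0$. The function $h(\lambda)-\nu_j\log\left|\frac{\lambda-a}{1-\bar a\lambda}\right|$ is still subharmonic, and it is non-positive by the maximum principle. Hence $|a|\geq e^{-C/\nu_j}$.

So $h$ is harmonic on a disc $r\DD$, with $r$ independent of $f$. Harnack's inequality gives $|\langle\nu,f'(0)/z\rangle|=|\nabla h(0)|\leq 2C/r$. Therefore $|\langle\nu,w\rangle|\leq(2C/r)\kappa_D(z;zw)$.
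\end{proof}

We now apply Section~\ref{sec:fields} to $M=D$ and $\Gamma=\Aut(D)$. For $\nu\in\RR^n$ let $\omega_\nu=\sum\nu_j\,dz_j/z_j$, and put
$$\fv=\{\xi\in\fg:\ \omega_\nu(\xi)\equiv0\text{ for all }\nu\in L^\perp\}.$$
This subspace is closed. By Lemma~\ref{lem:kob} and the identity principle, $\xi\in\fg$ belongs to $\fv$ exactly when $\kappa_D(z;\xi(z))=0$ on a nonempty open set. So $\fv$ is invariant under $\Aut(D)$.

\begin{lemma}\label{lem:finite}
$\dim\fg/\fv<\infty$.
\end{lemma}

\begin{proof}
We may assume that $L\neq\RR^n$. Near a point $z^0\in D_*$ use the coordinates
$$\log(z/z^0)=(s,t)\in(L^\perp+iL^\perp)\times L_\CC$$
on a small product $U=U'\times U''$ of balls centered at $0$. By Lemma~\ref{lem:kob}, the $\kappa_D$-length of a tangent vector at $(s,t)$ depends only on $s$ and on the $s$-component $\sigma$ of the vector, and it is comparable to $|\sigma|$. Let $\delta$ be the inner distance on $U'$ defined by this length. It is comparable to the Euclidean distance, so it is a Lipschitz function on $U'\times U'$. Fix a ball $W$ about $0$ so small that $\delta$ on $W\times W$ can be computed with curves in $\frac12U'$.

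Let $\xi$ be a complete field with flow $\varphi_\tau$, and let $a$ be its $s$-component. For small $|\tau|$, the automorphism $\varphi_\tau$ maps $\frac12U$ into $U$ and preserves vectors of length zero. So its $s$-component is a function $\psi_\tau(s)$ of $s$ alone, and $\psi_\tau$ preserves lengths. Hence $\delta(\psi_\tau(s),\psi_\tau(s'))\leq\delta(s,s')$ on $W\times W$, for small $\tau$ of either sign. We conclude that $a$ depends only on $s$ and that
\begin{equation}\label{eq:killing}
d\delta_{(s,s')}\bigl(a(s),a(s')\bigr)=0
\end{equation}
at every point of $W\times W$ where $\delta$ is differentiable.

Both conclusions are closed, real linear conditions. They therefore hold for all $\xi\in\fg$. By Rademacher's theorem and Fubini's theorem, \eqref{eq:killing} implies that $\delta$ is constant along almost every trajectory of $(a(s),a(s'))$ in $W\times W$. By continuity it is constant along all of them.

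Suppose now that $\xi\in\fg$ has $a(0)=0$ and $a'(0)=0$. The flow of $a$ fixes $0$ and preserves $\delta(0,\cdot)$. So it is complete on a small $\delta$-ball about $0$, which is a bounded domain. It is tangent to the identity at $0$, so Cartan's uniqueness theorem gives $a=0$. Thus the kernel of the linear map $\xi\mapsto(a(0),a'(0))$ is $\fv$.
\end{proof}

The next lemma extracts the homogeneous part of an automorphism close to the identity. This part is a diagonal map, and it still sends $D$ into $\overline D$.

\begin{lemma}\label{lem:mean}
The mean over $\TT^n$ of any $\xi\in\fg$ is a diagonal field $z\mapsto cz$ with $\re c\in L$.
\end{lemma}

\begin{proof}
The mean is $z\mapsto cz$, where $c$ is the constant term of the Laurent series of $\xi(z)/z$ on $D_*$. Since $c$ is linear and continuous in $\xi$, we may assume that $\xi$ is complete, with flow $\varphi_\tau$. Put
$$N_\tau(x)=\int_{\TT^n}\log|\varphi_\tau(\zeta e^x)|\,d\zeta\in\RR^n,\qquad x\in X,$$
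where $d\zeta$ is the normalized Haar measure. Each component of $N_\tau$ comes from a $\TT^n$-invariant plurisubharmonic function, so it is a finite convex function on $X$. For $j\notin I$ the $j$-th component of $\varphi_\tau$ has no zeros, so the $j$-th component of $N_\tau$ is affine. The integrand lies in $X$ almost everywhere, hence $N_\tau(x)\in\overline X$.

Fix $x_0\in X$. For small $|\tau|$ we can write $\varphi_\tau(z)=ze^{h_\tau(z)}$ on a Reinhardt neighborhood of $e^{x_0}$, with $h_\tau$ holomorphic and $h_\tau=\tau\xi(z)/z+O(\tau^2)$. The mean of $h_\tau$ over a torus is its constant Laurent term. So, for $x$ near $x_0$,
$$N_\tau(x)=x+b_\tau,\qquad b_\tau=\tau\re c+O(\tau^2).$$
By convexity $N_\tau(x)\geq x+b_\tau$ coordinatewise on all of $X$, with equality in the coordinates $j\notin I$. The set $\overline X$ is stable under decreasing the coordinates with indices in $I$. Hence $\overline X+b_\tau\subset\overline X$.

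Thus $b_\tau$ lies in the recession cone of $\overline X$, which is closed. Dividing by $|\tau|$ and letting $\tau\to0$ from both sides, we find that $\pm\re c$ lie in this cone. Hence $\re c\in L$.
\end{proof}

\section{Equivalence of pseudoconvex Reinhardt domains}

We can now prove our main result.

\begin{theorem}\label{th:rein}
Two pseudoconvex Reinhardt domains in $\CC^n$ are biholomorphic if and only if they are algebraically equivalent.
\end{theorem}

\begin{proof}
Let $F:D\to G$ be biholomorphic. We keep the notation of Section~\ref{sec:rein} for $D$ and mark the corresponding objects of $G$ with a tilde.

Step~1. \emph{Normalization of $F$.} By Lemma~\ref{lem:finite} we may apply Lemma~\ref{lem:conj} with $\fn=\fv$ to the tori $\TT^n$ and $F^{-1}\TT^nF$. After composing $F$ with an automorphism of $D$, the fields
$$Y_j=F^*(iz_je_j),\qquad j=1,\dots,n,$$
are fixed by $\TT^n$ modulo $\fv$. So each $Y_j$ differs from its mean by an element of $\fv$. By Lemma~\ref{lem:mean}, $\omega_\nu(Y_j)$ is a purely imaginary constant for every $\nu\in L^\perp$. Denote this constant by $i(\Lambda\nu)_j$.

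The set $D'=D_*\cap F^{-1}(G_*)$ is connected, open and dense in $D$. On it the $Y_j$ form a frame, and $F^*(dz_j/z_j)(Y_k)=i\delta_{jk}$. Therefore
\begin{equation}\label{eq:forms}
F^*\omega_{\Lambda\nu}=\omega_\nu,\qquad\nu\in L^\perp,
\end{equation}
as meromorphic forms on $D$. In particular the linear map $\Lambda:L^\perp\to\RR^n$ is injective. By Lemma~\ref{lem:kob}, $F'(z)$ maps $zL_\CC$ onto $F(z)\tilde L_\CC$ for $z\in D'$. Hence $\dim L=\dim\tilde L$, and $\Lambda$ is an isomorphism of $L^\perp$ onto $\tilde L^\perp$.

Step~2. \emph{The induced affine map.} Taking real parts in \eqref{eq:forms}, we see that
$$\langle\Lambda\nu,\log|F(z)|\rangle-\langle\nu,\log|z|\rangle$$
is constant on $D'$. So there is an affine isomorphism $\Phi:\RR^n/L\to\RR^n/\tilde L$ which sends the class of $\log|z|$ to the class of $\log|F(z)|$ for $z\in D'$. Its linear part is the inverse of the transpose of $\Lambda$. The map $\Phi$ takes a dense subset of $X/L$ onto a dense subset of $\tilde X/\tilde L$. Both sets are open and convex, so
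\begin{equation}\label{eq:affine}
\Phi(X/L)=\tilde X/\tilde L.
\end{equation}
It remains to lift $\Phi$ to a monomial map.

Step~3. \emph{The coordinate hyperplanes.} Put
$$J=\{j\in I:e_j\notin L\},\qquad P=\{1,\dots,n\}\setminus I.$$
For $j\in I$ the hypersurface $H_j=D\cap\{z_j=0\}$ is smooth. It is connected, being a projection of $D$. The union of the polar sets in $D$ of the forms $\omega_\nu$, $\nu\in L^\perp$, is exactly $\bigcup_{j\in J}H_j$. By \eqref{eq:forms}, $F$ maps its irreducible components bijectively onto the hypersurfaces $\tilde H_j$, $j\in\tilde J$.

Shrinking the coordinates with indices in $I$ retracts $D$ onto a logarithmically convex Reinhardt domain in $\CC_*^P$. Hence the projection $D\to\CC_*^P$ is a homotopy equivalence, and $|P|=|\tilde P|$. After permuting the coordinates of $G$, we may assume that
$$P=\tilde P,\qquad J=\tilde J,\qquad I=\tilde I,\qquad F(H_j)=\tilde H_j\quad(j\in J).$$

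Step~4. \emph{The monomial map.} Every zero-free holomorphic function on $D$ has the form $z^\beta e^h$ with $\beta\in\ZZ^P$ and $h\in\OO(D)$. This applies to $F_j$ for $j\in P$. It also applies to $F_j/z_j$ for $j\in J$, since $F_j$ vanishes exactly on $H_j$, to order one. Thus
$$F_j=z^{A_j}e^{h_j},\qquad j\in P\cup J,$$
where $A_j\in\ZZ^P$ for $j\in P$ and $A_j\in e_j+\ZZ^P$ for $j\in J$. The matrix $(A_j)_{j\in P}$ describes the action of $F$ on fundamental groups, so it is unimodular.

Put $A_j=e_j$ for $j\in I\setminus J$. The matrix $A$ with rows $A_j$ belongs to $\GL_n(\ZZ)$, and $z\mapsto(z^{A_1},\dots,z^{A_n})$ is an automorphism of $\CC^I\times\CC_*^P$.

Let $\nu\in L^\perp$ and $\tilde\nu=\Lambda\nu$. For $j\in I\setminus J$ we have $e_j\in\tilde L$, so $\tilde\nu_j=0$. Hence \eqref{eq:forms} reads
$$\omega_\nu=\omega_{A^t\tilde\nu}+d\sum_{j\in P\cup J}\tilde\nu_jh_j.$$
Integrating over the coordinate circles through a point of $D_*$ gives $\nu=A^t\Lambda\nu$. This means that $A(L)=\tilde L$ and that $A$ induces the linear part of $\Phi$. By \eqref{eq:affine}, $AX+b=\tilde X$ for some $b\in\RR^n$.

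Step~5. The map $z\mapsto(e^{b_1}z^{A_1},\dots,e^{b_n}z^{A_n})$ is an automorphism of $\CC^I\times\CC_*^P$. It takes $D$ onto a pseudoconvex Reinhardt domain with logarithmic image $\tilde X$ and index set $I$. These data determine the domain, so the image is $G$.
\end{proof}

Barrett, Bedford and Dadok \cite{BBD} proved the following. If $\TT^n$ acts continuously and effectively by biholomorphisms on a connected Stein manifold of dimension $n$, then the manifold is biholomorphic to a Reinhardt domain, by a map that takes the acting torus to the standard one. Algebraic equivalences normalize the standard torus, so Theorem~\ref{th:rein} gives the uniqueness of such an action.

\begin{corollary}\label{cor:stein}
Let $N$ be a connected Stein manifold of dimension $n$. Any two compact $n$-dimensional tori in $\Aut(N)$ are conjugate in $\Aut(N)$.
\end{corollary}

\section{Equivalence of quasi-circular domains}

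In this section the domains need not be pseudoconvex, and their weights may differ. Recall that a quasi-circular domain containing the origin is Runge.

\begin{theorem}\label{th:circ}
Let $D,G\subset\CC^n$ be biholomorphic quasi-circular Runge domains. Then some polynomial automorphism of $\CC^n$ fixing $0$ maps $D$ onto $G$. If both domains are circular, it can be chosen linear.
\end{theorem}

\begin{proof}
Let $D$ be $m$-circular with action $\rho$, and let $G$ be $\tilde m$-circular with action $\tilde\rho$. Let $F:D\to G$ be biholomorphic, extended to $\widehat D$ by Lemma~\ref{lem:hull}. We use the group \eqref{eq:gamma} and the spaces $\fg,\fk$ of Section~\ref{sec:act}.

Step~1. \emph{We may assume that $F(0)=0$.} Put $\rho^F_\lambda=F^{-1}\circ\tilde\rho_\lambda\circ F$ for $\lambda\in\overline\DD$. By Lemmas~\ref{lem:conj} and~\ref{lem:weights}, after composing $F$ with an element of $\Gamma$ we have
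\begin{equation}\label{eq:comm}
(\rho^F_\lambda)^*Z-Z\in\fk,\qquad\lambda\in\TT.
\end{equation}
Let $p=F^{-1}(0)$, so that $\rho^F_0\equiv p$.

We shall use the following consequence of the maximum principle. Let $S$ be the common zero set of a family of holomorphic functions on $\widehat D$. If $S$ is invariant under $\rho_\lambda$ for $\lambda\in\TT$, then it is invariant for $\lambda\in\overline\DD$. The same holds for $\rho^F$.

Let $d=\min_{z\in\widehat D}\dim_\CC\fk(z)$. The set $\{z:\dim\fk(z)\leq d\}$ is nonempty, $\Gamma$-invariant and defined by the vanishing of minors. So it contains $0$. Consider now
$$S=\{z\in\widehat D:\ \dim(\fk(z)+\CC Z(z))\leq d\}.$$
This set is also defined by minors, and it contains $0$ because $Z(0)=0$. It is invariant under the circle $\rho$ and, by \eqref{eq:comm}, under the circle $\rho^F$. Hence it contains $\rho^F_0(0)=p$, and then the whole curve $\gamma(t)=t.p$, $t\in[0,1]$.

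On $S$ we have $\dim\fk(z)=d$ and $Z(z)\in\fk(z)$. So $\gamma'(t)=Z(\gamma(t))/(it)\in\fk(\gamma(t))$ for $t>0$. Near any $t_0\in[0,1]$ the values of $d$ fixed elements of $\fk$ form a basis of $\fk(\gamma(t))$. It follows that $\gamma'(0)\in\fk(0)$ as well, and that the coordinates of $\gamma'(t)$ in such a basis are continuous. By Lemma~\ref{lem:orbit}, $0$ and $p$ lie in one orbit of $\Gamma$. Composing $F$ with a further element of $\Gamma$, we get $F(0)=0$.

If both domains are circular, then $F$ now has no terms of negative weight. Proposition~\ref{prop:resc} shows that $F'(0)$ maps $D$ onto $G$, which proves the second assertion.

Step~2. \emph{The domain $G$ carries a polynomial copy of $\rho$.} Let $N$ be the largest entry of $m$ and $\tilde m$. The circles $\tilde\rho_\lambda$ and $\tau_\lambda=F\circ\rho_\lambda\circ F^{-1}$, $\lambda\in\TT$, act on $\widehat G$, preserve $G$ and fix $0$. Apply Proposition~\ref{prop:tori} to the space of $N$-jets of functions at $0$. After composing $F$ with an automorphism of $\widehat G$ that preserves $G$ and $0$, the $N$-jets of the two circles commute.

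Then every term of $\tau_\lambda$ of degree at most $N$ has $\tilde m$-weight $0$. So $\tau_\lambda$ has no terms of negative $\tilde m$-weight, and its part $\sigma_\lambda$ of weight $0$ is its Taylor polynomial of degree $N$. By Proposition~\ref{prop:resc}, $\sigma_\lambda$ is a polynomial automorphism preserving $G$. Moreover $\sigma$ is a circle action, being a limit of conjugates of $\tau$.

The mean
$$\Theta=\int_\TT\sigma_\lambda'(0)^{-1}\sigma_\lambda\,\frac{|d\lambda|}{2\pi}$$
has $\tilde m$-weight $0$ and $\Theta'(0)=\mathrm{id}$, so it is a polynomial automorphism. It satisfies $\Theta\circ\sigma_\lambda=\sigma_\lambda'(0)\Theta$, where $\sigma_\lambda'(0)=F'(0)\rho_\lambda F'(0)^{-1}$. Therefore $\Psi=F'(0)^{-1}\Theta$ satisfies $\Psi\circ\sigma_\lambda=\rho_\lambda\circ\Psi$. In particular $\Psi(G)$ is an $m$-circular Runge domain.

Step~3. The biholomorphism $H=\Psi\circ F:D\to\Psi(G)$ satisfies
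$$H\circ\rho_\lambda=\Psi\circ\tau_\lambda\circ F=\rho_\lambda\circ H+O(|z|^{N+1}),\qquad\lambda\in\TT.$$
So it has no terms of negative $m$-weight. By Proposition~\ref{prop:resc}, $\Psi^{-1}\circ H_{[0]}$ is a polynomial automorphism fixing $0$ and mapping $D$ onto $G$.
\end{proof}

We deduce that Sunada's theorem holds without boundedness.

\begin{corollary}\label{cor:sun}
Let $D\subset\CC^n$ be a Reinhardt domain that meets every coordinate hyperplane, for instance one containing $0$. Every Reinhardt domain $G$ biholomorphic to $D$ is the image of $D$ under a map
$$z\mapsto(c_1z_{\pi(1)},\dots,c_nz_{\pi(n)}),$$
where $c_j\neq0$ and $\pi$ is a permutation.
\end{corollary}

\begin{proof}
Laurent series on $D$ contain no negative exponents, so $D$ is Runge. A zero-free holomorphic function on $D$ and its reciprocal extend to the contractible domain $\widehat D$, so the function has a holomorphic logarithm. The same is then true on $G$. Since $z_j$ has no logarithm on $G$, it must vanish somewhere in $G$. Thus $G$ meets every coordinate hyperplane and is Runge too.

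By Theorem~\ref{th:circ}, $G=B(D)$ for some $B\in\GL_n(\CC)$. The tori $\TT^n$ and $B^{-1}\TT^nB$ preserve $D$. By Proposition~\ref{prop:tori} we may assume that they commute, after composing $B$ with a linear automorphism of $D$. The second torus then consists of diagonal matrices, so it equals $\TT^n$. Hence $B$ normalizes $\TT^n$ and permutes the coordinate axes.
\end{proof}

\begin{remark}
One case of the equivalence problem for Reinhardt domains is covered neither by Theorem~\ref{th:rein} and Corollary~\ref{cor:sun} nor by \cite{Kru} and \cite{Sol}. It is that of domains in dimension $n\geq3$ which are not pseudoconvex, are not hyperbolic, and miss some coordinate hyperplane. We make no claim about them.
\end{remark}

\end{document}
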